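\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\fE{\mathfrak{E}}
\def\fS{\mathfrak{S}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\ep{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Stability, fibrations and the adiabatic range]{Reflexive sheaves, fibrations and the sharp adiabatic range}
\author{Claude}
\date{Autonomous unpublished manuscript}

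\begin{abstract}
We determine when the reflexive pullback of a torsion-free sheaf along a fibration of normal projective varieties, or of compact K\"ahler manifolds, is slope stable for adiabatic polarisations. This removes the torus action and the local freeness assumptions from a theorem of Napame and Tipler. We then find how small the adiabatic parameter has to be. For a semistable reflexive sheaf of rank $r$ and discriminant $\Delta$ on a projective base of dimension $n\geq2$, the criterion holds for $\ep<c\,r^{-\theta}(r^2+\Delta)^{-1/2}$, where $\theta=1$ if $n\leq 3$, $\theta=\frac32-\frac1{2n-4}$ if $n\geq4$, and $c$ depends only on the polarised fibration. Up to the constant, this range is optimal in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Slope stability depends on a polarisation, and the pullback of an ample class along a fibration is usually not ample. To carry stable sheaves from the base to the total space, one must therefore perturb the pulled back class. Two questions arise: which sheaves have a stable pullback for small perturbations, and how small must the perturbation be? Napame and Tipler \cite{NT} studied the first one for toric sheaves. In this paper we answer both on arbitrary normal projective varieties.

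Let $\pi:X'\to X$ be a \emph{fibration} of normal complex projective varieties, that is, a morphism with $\pi_*\cO_{X'}=\cO_X$, and set $n=\dim X\geq1$. Fix an ample Cartier divisor $L$ on $X$ and a $\pi$-ample Cartier divisor $L'$ on $X'$. The \emph{adiabatic polarisations} are the classes $L_\ep=\pi^*L+\ep L'$ with $\ep>0$ small. Slopes for $L_\ep$ are polynomials in $\ep$. As in \cite{NT}, an equality or inequality between symbols $\mu_0(\cdot)$ means that it holds between the slopes $\mu_{L_\ep}(\cdot)$ for all small $\ep>0$.

For a torsion-free sheaf $\cE$ of rank $r$ on $X$, we set $\cE'=(\pi^*\cE)^{\vee\vee}$ and
$$
\fE=\{\cF\subset\cE \text{ saturated}\ :\ 0<\rk\cF<r,\ \ \mu_L(\cF)\geq\mu_L(\cE)\}.
$$
If $\cE$ is stable, this set is empty. If $\cE$ is semistable, it consists of the proper terms of the Jordan--H\"older filtrations, and it may be infinite. For $\cF\subset\cE$, we denote by $\cF^\sharp$ the saturation in $\cE'$ of the image of $\pi^*\cF$. We begin with the criterion.

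\begin{theorem}\label{theo:criterion}
Let $\cE$ be a torsion-free sheaf on $X$. There is $\ep_0>0$ such that, for every $\ep\in(0,\ep_0)$, the sheaf $\cE'$ on $(X',L_\ep)$ is:
\begin{itemize}
\item[(i)] stable iff $\mu_0(\cF^\sharp)<\mu_0(\cE')$ for all $\cF\in\fE$;
\item[(ii)] semistable iff $\mu_0(\cF^\sharp)\leq\mu_0(\cE')$ for all $\cF\in\fE$;
\item[(iii)] unstable iff $\mu_0(\cF^\sharp)>\mu_0(\cE')$ for some $\cF\in\fE$.
\end{itemize}
Moreover, the Harder--Narasimhan filtration of $\cE'$ does not depend on $\ep\in(0,\ep_0)$, and its proper terms are of the form $\cF^\sharp$ with $\cF\in\fE$.
\end{theorem}

The main theorem of Napame and Tipler \cite[Theorem 1.3]{NT} gives (i)--(iii) when $\pi$ is a toric fibration of $\mathbb{Q}$-factorial toric varieties and $\cE$ is an equivariant semistable vector bundle with locally free graded object. For such a graded object one has $\cF^\sharp=\pi^*\cF$ (Lemma \ref{lem:smooth}). Their statement therefore holds word for word on normal varieties with no group action, as predicted in \cite[Remark 1.13]{NT}.

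Our main result gives the size of $\ep_0$. Assume $n\geq2$, write $\chi(\cE(tL))=\sum_i a_i\,t^{n-i}/(n-i)!$, and set
$$
\Delta_L(\cE)=|a_1^2-2a_0a_2|,\qquad
\theta_n=\begin{cases}1&\text{if } n=2,3,\\[2pt] \frac32-\frac1{2n-4}&\text{if } n\geq4.\end{cases}
$$
When $X$ is smooth we also use the usual discriminant $\Delta(\cE)=(2rc_2-(r-1)c_1^2)\cdot L^{n-2}$, which is nonnegative for semistable sheaves by Bogomolov's inequality.

\begin{theorem}\label{theo:range}
Assume $n\geq 2$. There is $c>0$, depending only on $(\pi,L,L')$, such that for every semistable reflexive sheaf $\cE$ of rank $r$ on $(X,L)$, Theorem \ref{theo:criterion} holds with
$$
\ep_0=\frac{c}{r^{\theta_n}\sqrt{r^2+\Delta_L(\cE)}}.
$$
If $X$ is smooth, the same is true with $\Delta(\cE)$ in place of $\Delta_L(\cE)$.
\end{theorem}

Neither the higher Chern classes nor the singularities of $\cE$ enter this bound. It cannot be improved in any dimension.

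\begin{theorem}\label{theo:sharp}
For every $n\geq2$ there are a polarised fibration $(\pi,L,L')$ of smooth varieties, with $\dim X=n$, and a constant $C$ with the following property. For each $\rho\geq2$ there are semistable reflexive sheaves $\cE$ on $X$, of rank $r\in[\rho,2\rho+1]$ and with $\Delta(\cE)$ arbitrarily large, for which one of (i)--(iii) fails at an ample class $L_\ep$ with
$$
0<\ep\leq \frac{C}{r^{\theta_n}\sqrt{r^2+\Delta(\cE)}}.
$$
\end{theorem}

In \cite[Section 3.5]{NT}, a uniform $\ep_0$ is obtained for families of toric sheaves that are locally free or have constant characteristic function. It is expected there that fixing the Hilbert polynomial is enough. Theorem \ref{theo:range} gives this uniformity without the torus action.

\begin{cor}\label{cor:moduli}
Assume $n\geq2$. A single $\ep_0$ works for all semistable reflexive sheaves on $(X,L)$ with a given Hilbert polynomial. For $\ep<\ep_0$, reflexive pullback maps the isomorphism classes of the stable ones injectively to isomorphism classes of stable sheaves on $(X',L_\ep)$.
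\end{cor}

Finally, the criterion itself does not require projectivity.

\begin{theorem}\label{theo:kahler}
Let $\pi:X'\to X$ be a surjective holomorphic map with connected fibres between compact connected K\"ahler manifolds. Let $L$ be a K\"ahler class on $X$, and let $L'$ be a real $(1,1)$-class on $X'$ such that $L_\ep$ is K\"ahler for small $\ep>0$. For every torsion-free sheaf $\cE$ on $X$ there is $\ep_0>0$ such that (i)--(iii) hold for all $\ep\in(0,\ep_0)$.
\end{theorem}

The closest non-toric results are those of Sektnan and Tipler \cite{ST}, for submersions, and of Clarke and Tipler \cite{CT}, for blow-ups along submanifolds of codimension at least three. Both concern vector bundles with a unique Jordan--H\"older filtration whose factors are locally free and pairwise non-isomorphic. Theorem \ref{theo:kahler} removes these hypotheses from their stability statements. These two papers also prove convergence of hermitian Yang--Mills connections, which we do not address.

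\begin{rem}
The stable case of Theorem \ref{theo:criterion} is related to openness of stability \cite[Theorem 3.3]{GKP}, as noted in \cite{NT}. The eventual constancy of the Harder--Narasimhan filtration is related to Neumann's finiteness theorem, extended to normal varieties in \cite{JLR}. The lexicographic comparison of slopes that we use appears in Langer \cite{Lan} and Halic \cite[Lemma 1.5]{Hal}. Halic also gives thresholds, linear in a discriminant, beyond which stability on a smooth total space is related to stability on the generic fibre. They do not decide the stability of a pullback, which is trivial on that fibre. For vector bundles on smooth surfaces, thresholds of order $1/(r\sqrt\Delta)$ come from the classical description of walls \cite[Section 4.C]{HL}.
\end{rem}

The difficulty in Theorem \ref{theo:range} is that $c_1(\cF^\sharp)$ is not the pullback of $c_1(\cF)$. It contains contributions from the divisors contracted by $\pi$, which depend on the singularities of the sheaves. We bound them by comparing a sheaf with a sum of line bundles through a chain of modifications, and counting sections along each contracted divisor. This local count produces the exponent $\theta_n$.

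\subsection*{Organisation and conventions}
Sheaves are coherent, and stability means slope stability. Section \ref{sec:background} collects facts on slopes and splitting types. Theorems \ref{theo:criterion} and \ref{theo:kahler} are proved in Section \ref{sec:criterion}, and Theorem \ref{theo:range} and Corollary \ref{cor:moduli} in Section \ref{sec:range}. Section \ref{sec:examples} contains the examples proving Theorem \ref{theo:sharp}. We write $x\lesssim y$ if $x\leq Cy$ for a constant $C$ depending on the fixed varieties, maps and polarisations, but not on the sheaves or their ranks. We set $x_+=\max(x,0)$.

\section{Background}\label{sec:background}

\subsection{Slopes on normal varieties}\label{sec:slopes}
The first Chern class of a torsion-free sheaf on a normal variety is a Weil divisor class. Its degree is computed by intersecting with Cartier divisors; see \cite{HL,JLR}. We write $D_1\preceq D_2$ if $D_2-D_1$ is linearly equivalent to an effective divisor. An open set is \emph{big} if its complement has codimension at least two. A prime divisor of $X'$ is \emph{exceptional} if its image in $X$ has codimension at least two. There are finitely many of these, since the fibre dimension jumps along them.

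Set $N=\dim X'=n+d$ and $A=\pi^*L$. Choose $k\geq0$ such that $H=L'+kA$ is ample. Then $L_\ep$ is proportional to $A+\frac{\ep}{1-k\ep}H$. This change of parameter affects only the constant $c$ in Theorem \ref{theo:range}, and so does replacing $L$ and $H$ by a common multiple. In Sections \ref{sec:criterion} and \ref{sec:range} we therefore assume that $L$ and $L'=H$ are very ample. For a torsion-free sheaf $\cG$ on $X'$,
\begin{equation}\label{eq:degree}
\deg_\ep\cG:=c_1(\cG)\cdot L_\ep^{N-1}=\sum_{i\leq n}\binom{N-1}{i}\big(c_1(\cG)\cdot A^iH^{N-1-i}\big)\,\ep^{N-1-i}
\end{equation}
is a polynomial with integer coefficients. Each coefficient is a nondecreasing function of $c_1(\cG)$ for $\preceq$. We abbreviate $\mu_{L_\ep}$ to $\mu_\ep$.

\subsection{Splitting types}
Let $W$ be a torsion-free sheaf of rank $R$ on $\P^n$. Its \emph{type} is the sequence $w_1\geq\dots\geq w_R$ such that $W$ restricts to $\bigoplus\cO(w_i)$ on a general line. The $i$-th entry of the type of a subsheaf is at most $w_i$. We regard Chern characters as numbers, and set
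$$
h_n(t)=h^0(\P^n,\cO(t)),\qquad \df_W(t)=\sum_i h_n(w_i+t)-h^0(W(t)),
$$
and, for $n\geq2$,
$$
\delta(W)=\tfrac12\sum_i w_i^2-\ch_2(W).
$$
The three lemmas of this subsection are known in substance, and we include their short proofs. For the first one, compare \cite{BR}.

\begin{lem}\label{lem:sections}
We have $\df_W(t)\geq0$ for all $t$. If $n=2$, then
$$
h^0(W(t))-h^1(W(t))\geq\sum_i h_2(w_i+t)-\delta(W).
$$
\end{lem}

\begin{proof}
For a general hyperplane $P$ we have $h^0(W(t))\leq\sum_{j\leq t}h^0(W_{|P}(j))$. The first claim follows by induction on $n$. Let $n=2$ and $U=\bigoplus\cO(w_i)$. Riemann--Roch gives $\chi(W(t))=\chi(U(t))-\delta(W)$. Serre duality and the first claim for $W^\vee$ give $h^2(W(t))\leq h^2(U(t))$. Subtract, and use $h^1(U(t))=0$.
\end{proof}

The second is the Grauert--M\"ulich--Spindler theorem \cite[Chapter II, \S2.1]{OSS}.

\begin{lem}\label{lem:GM}
If an integer $K$ does not occur in the type of $W$, there is a saturated subsheaf $W_{>K}\subset W$ that restricts to the subbundle $\bigoplus_{w_i>K}\cO(w_i)$ on a general line.
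\end{lem}

\begin{proof}
Consider the variety of pairs $(x,\ell)$, where $\ell$ is a general line and $x\in\ell$. The given subbundles form a subbundle of the pullback of $W$ to this variety. Its derivative in the directions fixing $x$ restricts, on each line, to a map $\cO(-1)^{n-1}\to\bigoplus_{w_j<K<w_i}\cO(w_j-w_i)$. This map vanishes because $w_j-w_i\leq-2$. Hence the subspace of the fibre of $W$ at $x$ does not depend on $\ell$. We obtain a subbundle of $W$ on an open set, and extend it to a saturated subsheaf.
\end{proof}

The third follows the method of Langer's restriction estimate \cite[Theorem 3.1]{Lan}.

\begin{lem}\label{lem:type}
Let $n\geq2$. Assume that the Harder--Narasimhan slopes of $W$ lie in $[-a,a]$, and set $q(W)=Ra^2-\ch_2(W)$. Then $\sum w_i^2\leq4q(W)$ and $\delta(W)\leq3q(W)$. In particular $q(W)\geq0$.
\end{lem}

\begin{proof}
Blow up a general point $o$. The relative Harder--Narasimhan filtration for the lines through $o$ has torsion-free factors $G_j$, restricting to $\cO(j)^{s_j}$ on a general such line. Let $d_j$ be the degree of $G_j$ on a general line of $\P^n$.

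Restrict to the strict transform of a general plane through $o$. This is a ruled surface, with line class $h$ and fibre class $\phi$, on which $c_1(G_j)=js_jh+(d_j-js_j)\phi$. The sheaf $G_j(-(j+1)h)$ has zero direct image and torsion first direct image on $\P^1$. By Riemann--Roch,
$$
0\geq\chi\big(G_j(-(j+1)h)\big)=\ch_2(G_j)-jd_j+\tfrac12j^2s_j.
$$
Thus $\ch_2(W)\leq\sum jd_j-\frac12\sum w_i^2$.

For $k\geq1$, the sum $\sum_{j\geq k}d_j$ is the degree of a subsheaf of $W$, and $\sum_{j\leq-k}d_j$ is the degree of a quotient. Summing the corresponding slope inequalities over $k$ gives
$$
\sum jd_j\leq a\sum|w_i|\leq Ra^2+\tfrac14\sum w_i^2.
$$
Both claims follow.
\end{proof}

\section{Proof of the criterion}\label{sec:criterion}

\subsection{Slopes of subsheaves of the pullback}
We first identify the lowest terms of (\ref{eq:degree}).

\begin{lem}\label{lem:leading}
There is $v>0$ such that, for every saturated $\cF\subset\cE$,
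$$
\deg_\ep\cF^\sharp=v\deg_L(\cF)\,\ep^d+O(\ep^{d+1}).
$$
If a saturated subsheaf $\cG\subset\cE'$ is not of the form $\cF^\sharp$, then $d\geq1$ and the lowest term of $\deg_\ep\cG$ is a negative multiple of $\ep^{d-1}$.
\end{lem}

\begin{proof}
Over a smooth big open set on which $\cE$ and $\cE/\cF$ are locally free, we have $\cF^\sharp=\pi^*\cF$. Write $\pi_*(H^d)=v'[X]$, with $v'>0$. The projection formula over this open set gives $\pi_*(H^d\cdot c_1(\cF^\sharp))=v'c_1(\cF)$, and $\pi_*(H^{d-1}\cdot c_1(\cF^\sharp))=0$ if $d\geq1$. The first claim follows from (\ref{eq:degree}).

A saturated subsheaf is determined by its generic stalk, so the second claim is clear when $d=0$. Let $d\geq1$ and trivialise $\cE$ on an open set $U\subset X$. The Pl\"ucker coordinates of $\cG$ are sections of $(\det\cG)^\vee$ on $\pi^{-1}(U)$. Let $Z$ be the divisor of a nonzero one. The intersection of a prime divisor with $A^nH^{d-1}$ is positive if the divisor dominates $X$, and zero otherwise. Hence the coefficient of $\ep^{d-1}$ is negative unless no component of $Z$ dominates $X$.

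In the latter case, shrink $U$ so that $Z=0$. The ratios of the Pl\"ucker coordinates to the chosen one are then regular on the normal variety $\pi^{-1}(U)$. Since $\pi_*\cO_{X'}=\cO_X$, they are functions on $U$. So the generic stalk of $\cG$ is defined over $\mathbb{C}(X)$, and $\cG=\cF^\sharp$ for a saturated $\cF\subset\cE$.
\end{proof}

\subsection{Stability along a projective fibration}
Set $\fS=\{0,\cE'\}\cup\{\cF^\sharp:\cF\in\fE\}$.

\begin{prop}\label{prop:threshold}
Let $M>0$. Assume that the coefficients of $\deg_\ep\cG$ are at most $M$ for all $\cG\subset\cE'$, and at least $-M$ for all $\cG\in\fS$. Then Theorem \ref{theo:criterion} holds with $\ep_0=1/(1+4rM)$.
\end{prop}

\begin{proof}
Let $P\in\Z[\ep]$ have all its coefficients at most $4rM$, and a negative lowest term, of degree $k$. For $0<\ep<\ep_0$,
\begin{equation}\label{eq:sign}
P(\ep)\leq\ep^k\Big(-1+\frac{4rM\ep}{1-\ep}\Big)<0.
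\end{equation}
Let $\cG\subset\cE'$ be saturated of rank $s$, with $\cG\notin\fS$. By Lemma \ref{lem:leading}, (\ref{eq:sign}) applies to $P=r\deg_\ep\cG-s\deg_\ep\cE'$. So $\mu_\ep(\cG)<\mu_\ep(\cE')$ on $(0,\ep_0)$. Therefore stability and semistability can be tested on $\fS$, and all terms of the Harder--Narasimhan filtration belong to $\fS$.

Now consider two quotients of the form $\cG_2/\cG_1$, with $\cG_1\subsetneq\cG_2$ in $\fS$. Comparing their slopes amounts to finding the sign of an integer polynomial with coefficients in $[-4rM,4rM]$. By (\ref{eq:sign}), this sign is constant on $(0,\ep_0)$. This proves (i)--(iii). It also proves the last assertion: the term following $\cG_1$ in the filtration is the element $\cG\supsetneq\cG_1$ of $\fS$ that maximises first $\mu_\ep(\cG/\cG_1)$ and then the rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:criterion}]
For large $b$ there is an injection $\cE\to\cO(bL)^r$. It induces an injection $\cE'\to\cO(bA)^r$, so $c_1(\cG)\preceq rbA$ for all $\cG\subset\cE'$. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, saturated subsheaves of $\cE$ with slope bounded below form a bounded family. After increasing $b$, the sheaf $\cF(bL)$ is thus globally generated for every $\cF\in\fE\cup\{\cE\}$. Then $c_1(\cF^\sharp)\succeq-rbA$, and Proposition \ref{prop:threshold} applies.
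\end{proof}

The next lemma recovers the formulation of \cite{NT}.

\begin{lem}\label{lem:smooth}
Assume that $\pi$ has no exceptional divisor, or that $\cE$ is semistable and has a Jordan--H\"older filtration $(\cE_i)$ with locally free factors. Then $\cF^\sharp=(\pi^*\cF)^{\vee\vee}$ for all $\cF\in\fE$.
\end{lem}

\begin{proof}
In the first case, the two sheaves are reflexive and agree on a big open subset of $X'$. In the second, it suffices to show that $\cE/\cF$ is locally free, which we do by induction on $r$. Let $\cF_1\subset\cF$ be a stable saturated subsheaf of the same slope, and let $i$ be minimal with $\cF_1\subset\cE_i$. The map $\cF_1\to\cE_i/\cE_{i-1}$ is a nonzero map between stable reflexive sheaves of equal slope, hence an isomorphism. So $\cE/\cF_1$ has a Jordan--H\"older filtration with locally free factors. We conclude by considering $\cF/\cF_1\subset\cE/\cF_1$.
\end{proof}

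\subsection{The case of K\"ahler manifolds}
Here the coefficients are no longer integers, and we replace integrality by discreteness.

\begin{proof}[Proof of Theorem \ref{theo:kahler}]
As before, we may assume that $L'=H$ is K\"ahler. Given a torsion-free sheaf, choose a filtration of maximal length by saturated subsheaves. Any subsheaf induces on each factor either zero or a subsheaf of full rank. Its first Chern class is therefore $\gamma-[Z]$, with $\gamma$ in a fixed finite set and $Z$ effective.

Applied to $\cE'$, this shows that the coefficients of $\deg_\ep\cG$, for $\cG\subset\cE'$, are bounded above. On $X$, effective divisors of bounded volume have finitely many classes in $H^2(X,\mathbb{R})$. Hence the numbers $\mu_L(\cE)-\mu_L(\cF)$ are bounded below by a positive constant, as $\cF$ ranges over the proper nonzero saturated subsheaves outside $\fE$.

The first formula of Lemma \ref{lem:leading} remains true, because $c_1(\cF^\sharp)-\pi^*c_1(\cF)$ is a combination of exceptional divisors. Let $\cG\subset\cE'$ be saturated. If $d\geq1$, the coefficient of $\ep^{d-1}$ in $\deg_\ep\cG$ is a fixed negative multiple of the volume of $Z$, the divisor of a nonzero Pl\"ucker coordinate of $\cG$ on a general fibre. If $Z\neq0$, this volume is bounded below by a positive constant, by Lelong's inequality on $X'$. If $Z=0$, or if $d=0$, then over a small general ball of $X$ the sheaf $\cG$ is the pullback of a subbundle of $\cE$. Let $\cF$ be the inverse image of $\pi_*\cG$ under $\cE\to\pi_*\cE'$. It is saturated, and $\cG=\cF^\sharp$ since these saturated subsheaves agree on a nonempty open set.

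Thus, for saturated $\cG\notin\fS$, the lowest coefficient of $\mu_\ep(\cG)-\mu_\ep(\cE')$ is uniformly negative and the others are uniformly bounded above. All these polynomials are negative on a common interval $(0,\ep_1)$.

If $\cE$ is unstable, a destabilising subsheaf $\cF$ satisfies $\mu_0(\cF^\sharp)>\mu_0(\cE')$, and we are done. Otherwise, fix a Jordan--H\"older filtration $(\cE_i)$. On each factor, a sheaf $\cF\in\fE$ induces either zero or a subsheaf equal to that factor on a big open set. Intersecting $\cF^\sharp$ with the $\cE_i^\sharp$, we get
$$
c_1(\cF^\sharp)=\sum_{i\in I}c_1(\cE_i^\sharp/\cE_{i-1}^\sharp)-\sum_D m_D[D]
$$
for a set of indices $I$ and integers $m_D\geq0$, where $D$ runs over the exceptional divisors. By Dickson's lemma, for each $I$ only finitely many of the vectors $(m_D)$ that occur are minimal for the componentwise order. So there is a finite set $\fE_0\subset\fE$ such that each $\cF\in\fE$ has some $\cF_0\in\fE_0$ with $\mu_\ep(\cF^\sharp)\leq\mu_\ep(\cF_0^\sharp)$ for all $\ep>0$. Choose $\ep_0\leq\ep_1$ such that $\mu_\ep(\cF_0^\sharp)-\mu_\ep(\cE')$ has constant sign on $(0,\ep_0)$ for every $\cF_0\in\fE_0$.
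\end{proof}

\section{The adiabatic range}\label{sec:range}

Let $n\geq2$. Fix a finite morphism $p:X\to\P^n$ with $p^*\cO(1)=\cO(L)$, and set $f=p\circ\pi$. Set $\kappa=\frac32-\theta_n$, so that $\kappa=\frac12$ for $n\leq3$ and $\kappa=\frac1{2n-4}$ for $n\geq4$. We fix a number $a\geq0$, on which the implied constants may also depend. Theorem \ref{theo:range} will follow from the next estimate.

\begin{prop}\label{prop:key}
Let $V$ be a reflexive sheaf of rank $R$ on $\P^n$ with Harder--Narasimhan slopes in $[-a,a]$. Let $m$ be a positive integer with $m^2\geq R+4q(V)$. For every torsion-free quotient $\cQ$ of $f^*V$, all coefficients of $-\deg_\ep\cQ$ are $\lesssim R^{1-\kappa}m$.
\end{prop}

We keep this notation until Section \ref{sec:conclusion}. By Lemma \ref{lem:type}, the type $(v_i)$ of $V$ satisfies
\begin{equation}\label{eq:m}
\sum v_i^2\leq m^2,\qquad\delta(V)\leq m^2.
\end{equation}
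As $V$ is locally free in codimension two, $q(V^\vee)=q(V)$. So $V^\vee$ satisfies the same hypotheses as $V$.

\subsection{Split subsheaves}
Let $Y$ be a normal subvariety of $X'$ and $\cQ$ a torsion-free sheaf on $Y$. If there is a generically surjective map $\bigoplus\cO_Y(-t_iA)\to\cQ$, then a nonzero maximal minor shows that
\begin{equation}\label{eq:minor}
c_1(\cQ)\succeq-\Big(\sum(t_i)_+\Big)A_{|Y}.
\end{equation}
We therefore look for large sums of line bundles inside a torsion-free sheaf $W$ of rank $R$ on $\P^n$. Let $t_i$ be the least integer $t$ such that $H^0(W(t))$ generates a subsheaf of rank at least $i$. We call $t_1\leq\dots\leq t_R$ the \emph{minima} of $W$. Choosing sections successively gives an injection $\bigoplus\cO(-t_i)\to W$. In particular $w_i+t_i\geq0$.

\begin{lem}\label{lem:minima}
We have $\sum_i(w_i+t_i)^n\leq n!\,\df_W(t_R-1)$. If $n=2$, then
$$
\sum t_i^2\leq4\delta(W)+2\sum w_i^2.
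$$
\end{lem}

\begin{proof}
Fix $t$. The sections of $W(t)$ and of $W(t-1)$ all come from a subsheaf of $W$ of rank $\#\{i:t_i\leq t\}$. Restricting this subsheaf to a general hyperplane and using Lemma \ref{lem:sections}, we get
$$
h^0(W(t))-h^0(W(t-1))\leq\sum_{t_i\leq t}h_{n-1}(w_i+t).
$$
Equivalently, $\df_W(t)-\df_W(t-1)\geq\sum_{t_i>t}h_{n-1}(w_i+t)$. Summing over $t<t_R$ gives
$$
\df_W(t_R-1)\geq\sum_ih_n(w_i+t_i-1)\geq\frac1{n!}\sum_i(w_i+t_i)^n.
$$
If $n=2$, Lemma \ref{lem:sections} gives $\df_W\leq\delta(W)$, and the second claim follows.
\end{proof}

\subsection{Bases of dimension two and three}

\begin{proof}[Proof of Proposition \ref{prop:key} for $n\leq3$]
If $n=2$, the minima of $V$ satisfy $\sum t_i^2\lesssim m^2$. Hence $\sum|t_i|\lesssim R^{1/2}m$, and (\ref{eq:minor}) gives the result.

Let $n=3$, and let $\Pi$ be a general plane. Apply Lemma \ref{lem:minima} to the vector bundle $V_{|\Pi}$ and to its dual. We obtain maps
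\begin{equation}\label{eq:sandwich}
\bigoplus\cO_\Pi(-t_i)\longrightarrow V_{|\Pi}\longrightarrow\bigoplus\cO_\Pi(t_i'),\qquad\sum t_i^2+\sum t_i'^2\lesssim m^2,
\end{equation}
which are isomorphisms outside a curve $Z\subset\Pi$. By Bertini's theorem, $f^{-1}(\Pi)$ is normal and irreducible. Applying (\ref{eq:minor}) to it bounds all the coefficients in (\ref{eq:degree}) with $i\geq1$.

It remains to bound $c_1(\cQ)\cdot H^{N-1}$. Let $Y\subset X'$ be a general complete intersection surface of members of $|H|$. Then $S=f(Y)$ is an integral surface of degree $e\lesssim1$. Since $f^{-1}(Z)$ has codimension at least two in $X'$, the set $S\cap Z$ is finite.

Project from a point of $\Pi\setminus S$. This gives a finite flat map $g:S\to\P^2$ with $g_*\cO_S=\bigoplus_{j=0}^{e-1}\cO(-j)$. As $V$ is reflexive, $W=g_*(V_{|S})$ is torsion-free, of rank $eR$. Its Hilbert polynomial $\chi(V(t))-\chi(V(t-e))$ depends linearly on $R$, $c_1(V)$ and $\ch_2(V)$ only. Hence $|\ch_2(W)|\lesssim m^2$.

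The curve $S\cap\Pi$ is the inverse image of a line $\ell\subset\P^2$, along which $W$ is locally free. Restricting (\ref{eq:sandwich}) to this curve and pushing forward, we get injections
$$
\bigoplus_{i,j}\cO_\ell(-t_i-j)\longrightarrow W_{|\ell}\longrightarrow\bigoplus_{i,j}\cO_\ell(t_i'-j),\qquad 0\leq j<e.
$$
So the sum of the squares of the splitting degrees of $W_{|\ell}$ is $\lesssim m^2$. By semicontinuity the same holds on a general line, and therefore $\delta(W)\lesssim m^2$. By Lemma \ref{lem:minima}, the minima $\tau_i$ of $W$ satisfy $\sum|\tau_i|\lesssim R^{1/2}m$. Adjunction gives a generically surjective map $\bigoplus\cO_S(-\tau_i)\to V_{|S}$. Pull it back to $Y$ and apply (\ref{eq:minor}) to $\cQ_{|Y}$.
\end{proof}

\subsection{Modifications along hypersurfaces}
Until Section \ref{sec:conclusion} we now assume $n\geq4$. To control $\df_V$, we first enlarge $V$ along hypersurfaces of small degree. The integers $k_i$ in the following proof play the role of the spectrum in Hartshorne's study of sections of rank two sheaves on $\P^3$ \cite{Har}.

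\begin{lem}\label{lem:gaps}
Fix an injection $V\subset\cO(B)^R$. There is a set of integers $K>B$, called \emph{gaps}, and there are sheaves $V\subset V_K\subset\cO(B)^R$, decreasing as the gap $K$ increases, with the following properties. Write $e_K=c_1(V_K)-c_1(V)$.
\begin{enumerate}
\item The sheaf $V_K/V$ is killed by a nonzero form of degree $e_K$.
\item For every integer $y\geq m$ there is a gap $K\in[B+y,B+2y]$, and then $e_K\leq m^2/y$.
\item For gaps $K<K'$, the sheaf $V_K/V_{K'}$ is zero or pure of dimension $n-1$, and $h^0((V_K/V_{K'})(j))\leq e_K\,h_{n-1}(K'+j)$ for all $j$.
\item For $t\geq-K$ we have $\df_{V_K}(t)\leq m^2(t+K)^{n-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $V$ is reflexive, $T=\cO(B)^R/V$ is zero or pure of dimension $n-1$. Project from a point $o$ outside its support. The direct image $\cT$ of $T$ is a torsion-free sheaf on $\P^{n-1}$. Multiplication by the remaining coordinate is a map $\vartheta:\cT\to\cT(1)$, and subsheaves of $T$ correspond to $\vartheta$-invariant subsheaves of $\cT$.

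Let $(k_i)$ be the type of $\cT$. The gaps are the integers $K>B$ that do not occur among the $k_i$. For a gap $K$, consider $\cT_{>K}$ from Lemma \ref{lem:GM}. The map $\cT_{>K}\to(\cT/\cT_{>K})(1)$ induced by $\vartheta$ vanishes on a general line for degree reasons, so it is zero. Thus $\cT_{>K}$ comes from a subsheaf of $T$, and we let $V_K$ be its inverse image in $\cO(B)^R$. Then $e_K=\#\{i:k_i>K\}$. The characteristic polynomial of $\vartheta$ on $\cT_{>K}$ gives (1), and Lemma \ref{lem:sections} applied to $\cT_{>K}/\cT_{>K'}$ gives (3).

Let $\Pi$ be a general plane through $o$. It lies over a general line of $\P^{n-1}$, along which $\cT$ and $\cT/\cT_{>K}$ are locally free. So the inclusions $V\subset V_K\subset\cO(B)^R$ remain injective on $\Pi$. Also, $\Pi$ contains general lines of $\P^n$, so types are preserved. Write $\chi_1=h^0-h^1$. Lemma \ref{lem:sections} and (\ref{eq:m}) give
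$$
\sum(k_i-B)_+=h^0(T_{|\Pi}(-B-1))=-\chi_1(V_{|\Pi}(-B-1))\leq m^2.
$$
Hence at most $m^2/y\leq y$ of the $k_i$ are $\geq B+y$, which proves (2).

Let $(w_i)$ be the type of $V_K$. We have $v_i\leq w_i\leq B$ and $\sum(w_i-v_i)=e_K$, so $\frac12\sum(w_i^2-v_i^2)\leq Be_K$. Riemann--Roch on $\Pi$ gives
$$
\ch_2(V_K)-\ch_2(V)=\sum_{k_i>K}\big(k_i-\tfrac12\big)\geq Be_K.
$$
Therefore $\delta(V_K)\leq\delta(V)\leq m^2$. Now set
$$
\psi(j)=\chi_1(V_{K|\Pi}(j))=R\,h_2(B+j)-\sum_{k_i<K}h_1(k_i+j).
$$
The difference $\sum h_2(w_i+j)-\psi(j)$ is at most $m^2$ by Lemma \ref{lem:sections}, and it vanishes for $j\leq-K$. By Lemma \ref{lem:sections} applied to $\cT/\cT_{>K}$,
$$
h^0(V_K(t))\geq R\,h_n(B+t)-\sum_{k_i<K}h_{n-1}(k_i+t)=\sum_{\beta\in\N^{n-2}}\psi(t-|\beta|).
$$
Since $h_n(u)=\sum_\beta h_2(u-|\beta|)$, we get $\df_{V_K}(t)\leq m^2\,\#\{\beta:|\beta|<t+K\}$. This proves (4).
\end{proof}

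We now choose the injection. Let $B$ be the least integer such that $V$ and $V^\vee$ both embed in $\cO(B)^R$. Equivalently, $B$ is the largest of the minima of $V$ and $V^\vee$. Comparing degrees shows that $B\geq0$.

\begin{lem}\label{lem:split}
We have $B\lesssim m$. For every gap $K\lesssim m$, the minima $t_i$ of $V_K$ satisfy $t_i\leq B$ and $\sum(t_i)_+\lesssim R^{1-1/n}m$.
\end{lem}

\begin{proof}
Since $V\subset V_K$, we have $t_i\leq B$ for any gap $K$. Lemmas \ref{lem:minima} and \ref{lem:gaps}(4) give
\begin{equation}\label{eq:power}
\sum(w_i+t_i)^n\leq n!\,m^2(B+K)^{n-2},
\end{equation}
where $(w_i)$ is the type of $V_K$. Take first $K\in[B+m,B+2m]$. Then $e_K\leq m$, so the minima of $V$ are at most $t_R+m$ by Lemma \ref{lem:gaps}(1). Also $w_R\geq v_R\geq-m$. The same argument applies to $V^\vee$, and so
$$
B\leq2m+\big(n!\,m^2(2B+2m)^{n-2}\big)^{1/n}.
$$
This forces $B\lesssim m$. For $K\lesssim m$, the right side of (\ref{eq:power}) is then $\lesssim m^n$. We conclude by H\"older's inequality and (\ref{eq:m}), using $(t_i)_+\leq(w_i+t_i)+|v_i|$.
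\end{proof}

\subsection{Estimates along an exceptional divisor}
The split sheaf given by Lemma \ref{lem:split} lies in $V_K$ rather than in $V$. After pulling back, the difference can be large along the exceptional divisors. We measure it by increasing the gap step by step.

Set $\gamma=A\cdot H^{N-1}$. For a prime divisor $D\subset X'$ and a nonzero form $F$ on $\P^n$, comparison of $H$-degrees gives
\begin{equation}\label{eq:bezout}
\ord_D(f^*F)\leq\gamma\deg F.
\end{equation}
Fix $b\geq1$ such that the ideal of $f(D)$ is generated in degrees $\leq b$ for every exceptional divisor $D$. Set $y_i=9^i(B+\gamma bm)$, and choose gaps $K_i\in[B+y_i,B+2y_i]$ for $i\geq0$. Then
\begin{equation}\label{eq:Ki}
9^i\gamma bm\leq K_i\lesssim9^im,\qquad 3K_i\leq K_{i+1}\leq27K_i,\qquad e_{K_i}\leq9^{-i}m.
\end{equation}

Fix an exceptional divisor $D$. Let $\cO_D$ denote the local ring of $X'$ at its generic point, and let $\varpi$ be a uniformiser. Choose a linear form $x_0$ that does not vanish identically on $f(D)$, and use it to trivialise $\cO(1)$. Sections of the sheaves $V_K(j)$ then become vectors in the generic stalk of $f^*V$.

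In this vector space, let $\Lambda_i$ be the $\cO_D$-lattice spanned by $H^0(V_{K_i}(K_i))$, and let $\Lambda_\infty$ be the stalk of $(f^*V)^{\vee\vee}$. For two lattices, set
$$
\lambda(\Lambda,\Lambda')=\length\big((\Lambda+\Lambda')/\Lambda'\big).
$$
This function is nondecreasing in $\Lambda$ and satisfies the triangle inequality.

\begin{lem}\label{lem:local}
We have $\lambda(\Lambda_0,\Lambda_\infty)\lesssim R^{1-\kappa}m$.
\end{lem}

\begin{proof}
Fix $i$, and write $K=K_i$, $K'=K_{i+1}$ and $\bar\Lambda=(\Lambda_i+\Lambda_{i+1})/\Lambda_{i+1}$. The module $\bar\Lambda$ is a sum of at most $R$ cyclic modules. For $s\geq1$, let $\nu(s)$ be the number of them that have length at least $\gamma s$. We claim that
\begin{equation}\label{eq:nu}
\nu(s)\lesssim m^2K^{n-3}s^{1-n}.
\end{equation}
The form of Lemma \ref{lem:gaps}(1) has degree at most $m$, and it kills $\bar\Lambda$ because $K+m\leq K'$. By (\ref{eq:bezout}), $\nu(s)=0$ for $s>m$. So assume $s\leq m$, and set $\nu=\nu(s)$ and $u=\gamma sb\leq K$.

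For $K\leq j\leq3K$, let $P_j$ be the image of
$$
H^0(\cO(j-K))\otimes H^0(V_K(K))\longrightarrow H^0\big((V_K/V_{K'})(j)\big).
$$
By Lemma \ref{lem:gaps}(3) and (\ref{eq:Ki}), $\dim P_j\lesssim m^2K^{n-2}$. Considering the integers $2K,2K+u,2K+2u,\dots$ up to $3K$, we find $j\in[2K+u,3K]$ with
$$
\dim P_j-\dim P_{j-u}\lesssim s\,m^2K^{n-3}.
$$
As $f(D)$ has codimension at least two, there is a form $\varphi$ of degree $b$ that vanishes on $f(D)$ and on no component of the support of $V_K/V_{K'}$. By purity, multiplication by $\varphi$ is injective on this sheaf. Hence
\begin{equation}\label{eq:upper}
\dim\big(P_j/\varphi^{\gamma s}P_{j-u}\big)\lesssim s\,m^2K^{n-3}.
\end{equation}

Since $j\leq K'$, the sections of $V_{K'}(j)$ lie in $\Lambda_{i+1}$. So there is a well-defined linear map $P_j\to\bar\Lambda$. Compose it with a surjection $\bar\Lambda\to(\cO_D/\varpi^{\gamma s})^\nu$. The composite kills $\varphi^{\gamma s}P_{j-u}$. By Nakayama's lemma, there are $\sigma_1,\dots,\sigma_\nu\in H^0(V_K(K))$ whose images form a basis of $(\cO_D/\varpi^{\gamma s})^\nu$. If $F_1,\dots,F_\nu$ are forms of degree $s-1$, not all zero, then (\ref{eq:bezout}) shows that $x_0^{j-K-s+1}\sum F_l\sigma_l$ has nonzero image. The left side of (\ref{eq:upper}) is therefore at least $\nu\,h_n(s-1)\geq\nu s^n/n!$. This proves (\ref{eq:nu}).

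Combining (\ref{eq:nu}) with $\nu(s)\leq R$, and comparing the sum with an integral, we obtain
$$
\lambda(\Lambda_i,\Lambda_{i+1})\leq\gamma\Big(R+\sum_{s\geq1}\nu(s)\Big)\lesssim R+R^{\frac{n-2}{n-1}}\big(m^2K_i^{n-3}\big)^{\frac1{n-1}}\lesssim R+m\,R^{\frac{n-2}{n-1}}\,9^{\,i\frac{n-3}{n-1}}.
$$
On the other hand, Lemma \ref{lem:gaps}(1) and (\ref{eq:bezout}) give $\lambda(\Lambda_J,\Lambda_\infty)\leq\gamma Re_{K_J}\leq\gamma\,9^{-J}Rm$ for all $J$. Let $J\geq0$ be minimal with $9^J\geq R^\kappa$. As $n\geq4$, the geometric series over $i<J$ is controlled by its last term, and
$$
\lambda(\Lambda_0,\Lambda_\infty)\lesssim JR+m\,R^{\frac{n-2+\kappa(n-3)}{n-1}}+mR^{1-\kappa}.
$$
The middle exponent equals $1-\kappa$, because $\kappa=\frac1{2n-4}$. Finally, $JR\lesssim R^{1-\kappa}m$, since $J\lesssim1+\log R$, $m\geq R^{1/2}$ and $\kappa\leq\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $n\geq4$]
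Let $U=\bigoplus\cO(-t_i)\subset V_{K_0}$ be given by the minima of $V_{K_0}$. The sheaves $f^*U$ and $(f^*V)^{\vee\vee}$ have the same generic stalk. Let $U'$ be their intersection, and let $\Theta$ be the divisor of the torsion sheaf $f^*U/U'$.

Along an exceptional divisor, the stalk of $f^*U$ lies in $\Lambda_0$, because $t_i\leq K_0$. The multiplicity of $\Theta$ there is thus $\lesssim R^{1-\kappa}m$, by Lemma \ref{lem:local}. At the generic point of any other prime divisor, $f$ is flat. So the remaining part of $\Theta$ is bounded by the pullback of the divisor of $V_{K_0}/V$, which has degree at most $m$.

Let $\cQ_1$ be the image of $U'$ in $\cQ^{\vee\vee}$, and let $\cQ_2$ be the torsion-free quotient of $f^*U$ with the same generic stalk as $\cQ$. Then $\cQ_2/\cQ_1$ is a quotient of $f^*U/U'$. By (\ref{eq:minor}),
$$
c_1(\cQ)\succeq c_1(\cQ_1)\succeq c_1(\cQ_2)-\Theta\succeq-\Big(\sum(t_i)_+\Big)A-\Theta.
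$$
Lemma \ref{lem:split} concludes the proof, as $\frac1n\geq\kappa$.
\end{proof}

\subsection{Proof of the main result}\label{sec:conclusion}
We first transfer semistability to $\P^n$, by a standard argument. For a torsion-free sheaf $\cF$ on $X$, comparing Hilbert polynomials shows that $\mu(p_*\cF)-\mu_L(\cF)/L^n$ does not depend on $\cF$. Fix a surjection $\cO(-a_1)^k\to p_*\cO_X$, with $a_1\geq0$.

\begin{lem}\label{lem:push}
If $\cF$ is semistable, the Harder--Narasimhan slopes of $p_*\cF$ differ from $\mu(p_*\cF)$ by at most $a_1$.
\end{lem}

\begin{proof}
Let $W$ be the maximal destabilising subsheaf of $p_*\cF$. The $p_*\cO_X$-submodule it generates is a quotient of $W(-a_1)^k$, so its slope is at least $\mu(W)-a_1$. It comes from a subsheaf of $\cF$, so its slope is at most $\mu(p_*\cF)$.

Let $Q$ be the last Harder--Narasimhan quotient. The image of the adjoint map $p_*\cF\to\mathcal{H}om(p_*\cO_X,Q)\subset Q(a_1)^k$ comes from a nonzero torsion-free quotient of $\cF$. Hence $\mu(p_*\cF)\leq\mu(Q)+a_1$.
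\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:range}]
Twisting $\cE$ by a multiple of $L$ changes neither the problem nor $\Delta_L(\cE)$. We may thus assume that the reflexive sheaf $V=p_*\cE$, of rank $R=rL^n$, satisfies $|\mu(V)|\leq1$. We take for $a$ the constant of Lemma \ref{lem:push} increased by one. Riemann--Roch on $\P^n$ gives
$$
\Delta_L(\cE)=\Big|c_1(V)^2-2R\ch_2(V)+\tfrac{n+1}{12}R^2\Big|,
$$
so $q(V)\leq Ra^2+\Delta_L(\cE)/(2R)$. We can therefore choose $m$ in Proposition \ref{prop:key} with
$$
m\lesssim r^{-1/2}\sqrt{r^2+\Delta_L(\cE)}.
$$
We check the two hypotheses of Proposition \ref{prop:threshold} with $M\lesssim r^{1-\kappa}m$.

Let $\cF\in\fE\cup\{\cE\}$. Then $\cF$ is reflexive, and $\cF$ and $\cE/\cF$ are zero or semistable of slope $\mu_L(\cE)$. Since $q$ is additive, Lemmas \ref{lem:push} and \ref{lem:type} give
$$
q(p_*\cF)=q(V)-q(p_*(\cE/\cF))\leq q(V).
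$$
So Proposition \ref{prop:key} applies to $p_*\cF$ with the same $m$. The map $f^*p_*\cF\to\cF^\sharp$ is generically surjective, which gives the lower bound.

Next, let $\omega$ be the rank one torsion-free sheaf on $X$ with $p_*\omega=(p_*\cO_X)^\vee$, and fix an injection $\omega\subset\cO(b'L)$ with $b'\geq0$. Duality for $p$ gives $V^\vee=p_*\mathcal{H}om(\cE,\omega)$. For every $\cG\subset\cE'$ we obtain generically surjective maps
$$
f^*(V^\vee)\longrightarrow\pi^*(\cE^\vee)(b'A)\longrightarrow\cG^\vee(b'A).
$$
If $\cQ$ is the image of the composite, then $c_1(\cG)\preceq rb'A-c_1(\cQ)$. Proposition \ref{prop:key} for $V^\vee$ gives the upper bound, since $r\lesssim r^{1-\kappa}m$.

As $1+4rM\lesssim r^{3/2-\kappa}\sqrt{r^2+\Delta_L(\cE)}$, the first assertion follows from Proposition \ref{prop:threshold}.

If $X$ is smooth, first twist $\cE$ by a line bundle so that $c_1(\cE)/r$ lies in a fixed bounded subset of the real N\'eron--Severi space. This changes neither the problem nor $\Delta(\cE)$. Riemann--Roch then gives $\Delta_L(\cE)\lesssim r^2+\Delta(\cE)$.
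\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
The Hilbert polynomial determines $r$ and $\Delta_L$. Injectivity follows from $\cE\cong(\pi_*\cE')^{\vee\vee}$. Indeed, both sheaves are reflexive, and they agree where $\cE$ is locally free by the projection formula.
\end{proof}

\section{Examples and blow-ups}\label{sec:examples}

We now prove Theorem \ref{theo:sharp}. Fix $\rho\geq2$ and a large integer $w$. In each example the rank lies in $[\rho,2\rho+1]$, and the criterion fails at a value $\ep_*$ that tends to zero as $w\to\infty$. So $L_{\ep_*}$ is ample for large $w$, and the discriminants tend to infinity by Theorem \ref{theo:range}. The implied constants depend only on $n$.

\subsection{Changing the polarisation in dimensions two and three}
Let $n\in\{2,3\}$, and let $X=X'$ be the product of $n$ copies of an elliptic curve. Denote by $\eta_i$ the class of a fibre of the $i$-th projection. Take $\pi=\mathrm{Id}$, $L=\sum\eta_i$ and $L'=\eta_2$. Choose stable bundles $S_1,S_2$ on the curve whose ranks and degrees are the coprime pairs
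$$
(r_1,d_1)=(\rho+1,\,w(\rho+1)+1),\qquad(r_2,d_2)=(\rho,\,w\rho+1).
$$
Note that $r_1d_2-r_2d_1=1$. Let $\cG_i$ be the pullback of $S_i$ by the $i$-th projection.

We divide all degrees by $(n-1)!$. The $L$-degree then becomes the sum of the degrees on the $n$ families of coordinate curves. The bundle $\cG_i$ is stable on one family and trivial on the others, so it is stable, of degree $d_i$. Since $H^0(S_1)\otimes H^1(S_2^\vee)\neq0$, there is a non-split extension
$$
0\longrightarrow\cG_1\longrightarrow\cE\longrightarrow\cG_2\longrightarrow0.
$$

A standard lattice argument shows that $\cE$ is stable. If $\cF\in\fE$, the point $(\rk\cF,\deg\cF)$ lies in the triangle with vertices $0$, $(r_2,d_2)$ and $(r_1+r_2,d_1+d_2)$. This triangle has area $\frac12$, so the point is $(r_2,d_2)$. Then $\cF\cap\cG_1=0$, and the reflexive sheaf $\cF$ maps isomorphically onto $\cG_2$. This would split the extension.

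Now $\mu_\ep(\cG_1)=(1+\ep)d_1/r_1$ and $\mu_\ep(\cG_2)=d_2/r_2$. These agree at $\ep_*=1/(r_2d_1)$, so (i) fails there. We have $\ep_*\leq1/(\rho^2w)$ and $\Delta(\cE)=2d_1d_2\lesssim\rho^2w^2$. Hence $\ep_*\,r\sqrt{r^2+\Delta(\cE)}\lesssim1$, as required.

\subsection{Blowup along a line and a point}
Let $n\geq4$, and let $X=\P^n$ with its hyperplane class $L$. Let $\pi$ be the blow-up of the point $x=[1:0:\dots:0]$ and of the line $\ell=\{z_0=z_1=\dots=z_{n-1}\}$. Denote the exceptional divisors by $D_x$ and $D_\ell$, and set $L'=-D_x-D_\ell$. On $D_\ell\cong\P^1\times\P^{n-2}$ the class $L_\ep$ has bidegree $(1-\ep,\ep)$, so
\begin{equation}\label{eq:exceptional}
D_x\cdot L_\ep^{n-1}=\ep^{n-1},\qquad D_\ell\cdot L_\ep^{n-1}=(n-1)(1-\ep)\ep^{n-2}.
\end{equation}

Given $k\geq2$ and $\sigma\in\{0,1\}$, consider the regular sequence
$$
g_1=(z_0-z_1)(z_1+\sigma z_0)^{k-1},\qquad g_i=z_i^k\quad(2\leq i\leq n).
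$$
Let $I$ be the ideal it generates, and let $Y=\{g_1=0\}$. Choose $s\geq2$ distinct monomials $M_1,\dots,M_s$ of the same degree $e$ in $g_2,\dots,g_n$. This is possible with $e\lesssim s^{1/(n-2)}$. Set $l_1=z_0-z_2$ and $l_2=\dots=l_s=z_0-z_3$, and define
$$
\cG=\cG(s,k,\sigma)=\ker\Big(\cO^s\xrightarrow{\ (l_iM_i)\ }\cO_Y(ek+1)\Big).
$$

\begin{lem}\label{lem:example}
The sheaf $\cG$ is reflexive and stable, with $c_1(\cG)=-k$ and $-\ch_2(\cG)\lesssim ek^2$. Its reflexive pullback satisfies
$$
c_1(\cG')=-k\,\pi^*L-D_\ell-(1-\sigma)(s-1)(k-1)D_x.
$$
\end{lem}

\begin{proof}
The image $\mathcal{N}=\cO^s/\cG$ is pure, so $\cG$ is reflexive. It agrees with $\cO_Y(ek+1)$ at the generic points of $Y$. Hence $c_1(\cG)=-k$ and $-\ch_2(\cG)\leq\ch_2(\cO_Y(ek+1))\lesssim ek^2$.

Suppose that $\sum F_il_iM_i\equiv0$ modulo $g_1$. Since $g_2,\dots,g_n$ is a regular sequence modulo $g_1$, each $F_il_i$ lies in $I$. The forms $l_i$ vanish at no point of the finite complete intersection defined by $I$, so $F_i\in I$. Therefore
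\begin{equation}\label{eq:between}
g_1\cO^s\subset\cG\subset I\cO^s\qquad\text{and}\qquad H^0(\cG(k-1))=0.
\end{equation}

Let $\cF\subset\cG$ be saturated, of rank $0<s'<s$ and degree $-j$. A coordinate projection embeds $\cF$ in $\cO^{s'}$, with determinant a form of degree $j$. As $\cF$ is reflexive, this form kills $\cO^{s'}/\cF$, and so $H^0(\cF(j))\neq0$. By (\ref{eq:between}), $j\geq k$. Thus $\mu(\cF)<-k/s$, and $\cG$ is stable.

The class $-c_1(\cG')$ is the divisor of $\pi^*\mathcal{N}$. Its non-exceptional part is the strict transform of $Y$, of class $k\pi^*L-D_\ell-(1-\sigma)(k-1)D_x$. At the generic point of $D_x$, the form $g_1$ generates the pullback of $I$. By (\ref{eq:between}), the length of $\pi^*\mathcal{N}$ there is $s(1-\sigma)(k-1)$. At the generic point of $D_\ell$, the form $g_1$ is a uniformiser and kills $\pi^*\mathcal{N}$. The length there is thus the minimal number of generators of $\mathcal{N}$ at the generic point of $\ell$. This number is $2$, because $g_1,l_1,l_2$ are part of a regular system of parameters and the $M_i$ are units. Adding the three contributions gives the formula.
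\end{proof}

Take $k=(\rho+1)w$, and set
$$
\cG_1=\cG(\rho+1,k,0),\qquad\cG_2=\cG(\rho,\rho w,1).
$$
Both sheaves are stable of slope $-w$. By Lemma \ref{lem:example} and (\ref{eq:exceptional}),
$$
\rho(\rho+1)\big(\mu_\ep(\cG_1')-\mu_\ep(\cG_2')\big)=\ep^{n-2}\big((n-1)(1-\ep)-\rho^2(k-1)\ep\big).
$$
This is positive for small $\ep>0$, and it vanishes at some positive $\ep_*\lesssim1/(\rho^2k)$.

If one of the $\cG_i'$ is not stable for $L_{\ep_*}$, then (i) fails for $\cG_i$. Otherwise $\cG_1'\oplus\cG_2'$ is semistable for $L_{\ep_*}$, and (iii) fails for $\cG_1\oplus\cG_2$. Each of these three sheaves has rank $r\in[\rho,2\rho+1]$. Since $\Delta=c_1^2-2r\ch_2$, each satisfies $r^2+\Delta\lesssim\rho^{1+1/(n-2)}k^2$. Hence
$$
r^{\theta_n}\sqrt{r^2+\Delta}\lesssim\rho^2k\lesssim1/\ep_*,
$$
which completes the proof of Theorem \ref{theo:sharp}.\qed

\begin{rem}
The identity $c_1(\cE')=\pi^*c_1(\cE)$, used in \cite{NT}, holds when $\cE$ is locally free at the general points of the images of the exceptional divisors. It can fail otherwise, even for toric sheaves. For a torus-fixed point $x\in\P^3$, let $\cF_x$ be the cokernel of the map $\cO(-1)\to\cO^3$ given by the coordinates vanishing at $x$. This sheaf is stable, reflexive and equivariant. On the blow-up of $x$, with $L'=-D_x$, we have $c_1(\cF_x')=\pi^*L-D_x$, whereas $c_1(\cF_y')=\pi^*L$ for another fixed point $y$. So the pullback of $\cF_x\oplus\cF_y$ is unstable, although $\fE=\{\cF_x,\cF_y\}$ and both summands have saturated pullbacks. The criterion for point blow-ups in \cite[Theorem 1.7]{NT} thus needs a hypothesis such as local freeness at the centre. Theorem \ref{theo:criterion} does not, since it uses the classes $c_1(\cF^\sharp)$.
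\end{rem}

\end{document}
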